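# Ion trap array with a rotating rf node for barrier-free corner turning and swapping of mixed-species ion pairs

Claude

*Autonomous unpublished manuscript*

We propose a two-dimensional ion trap array in which a single rf parameter rotates the nodal line of a linear trap at every junction. Ions travel along rows and columns and turn corners with no rf hump, no excess micromotion and no loss of confinement. The electrodes can lie in two planes or in one. For the two-plane trap we give closed-form controls that carry two ions of arbitrary masses around a corner, or swap them, while both stay exactly on the rf node. This motion solves the full time-dependent equations at any speed and leaves no coherent excitation. We bound the remaining squeezing in the harmonic secular approximation, obtaining fewer than 0.003 quanta in all six modes for a Ba–Yb pair taken around a corner in 90 μs. All results are analytic, and no experiment or simulation is reported.

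A trapped-ion processor that moves its qubits between zones needs junctions [1]. Hensinger et al. [2] first shuttled atomic ions through a T-junction. Their ions crossed rf humps of about 0.1 eV and gained an estimated 1 eV, and a two-ion swap succeeded in 24% of attempts. Junction transport has since reached the sub-quantum level [3,4]. Burton et al. [4] moved a Ba–Yb crystal through an X-junction at 4 m/s, adding 0.013–0.030 quanta per round trip to its axial center-of-mass mode. That crystal still feels mass-dependent rf forces and passes through several mode crossings, whose removal the authors left to future work. Electrode optimization lowers the humps to the meV scale, but trades them against confinement [5]. Wesenberg [6] identified the obstacle: where two rf nodal lines cross, the quadrupole field vanishes.

Adjustable rf amplitudes avoid this obstacle [7,8]. Karin et al. [7] moved a node through a junction using numerically optimized ramps on several electrodes, with varying secular frequencies. The closest proposal to ours is that of Nop et al. [9], who remove the humps by fading between two perpendicular linear traps. In their model the rf curvatures are proportional to $(-f,\,f-1,\,1)$ as $f$ goes from 0 to 1. The total confinement therefore dips by a quarter. The node also shrinks to a point, which cannot hold two ions. Crystals have been swapped by rotating them with control voltages [10], but this also takes the ions off the node. In this paper we keep a nodal *line* of constant strength throughout both operations, and show that this makes the motion of a mixed-species pair exactly solvable.

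The trap consists of two planes $z=\pm h$, each tiled with square electrodes of side $\ell\ge4h$ (Fig. 1). We first use the gapless, infinite-plane approximation. With $s(y)=\operatorname{sgn}\sin(\pi y/\ell)$, the planes carry the rf potentials

$$\pm V\,[A\,s(y)-B\,s(x)]\cos\Omega t .$$

The whole array thus needs two balanced rf signals, of amplitudes $V(A-B)$ and $V(A+B)$. Tiles are divided into segments that share their rf voltage but have separate control biases. We call the points $(i\ell,j\ell,0)$ sites. Each site serves as a storage zone and as an X-junction, and three of its arms form a T. The use of a potential odd in $z$ to obtain unbroken nodal lines is due to Wesenberg [6,11].

| | $-\ell<x<0$ | $0<x<\ell$ |
|---|:---:|:---:|
| $0<y<\ell$ | $A+B$ | $A-B$ |
| $-\ell<y<0$ | $-(A-B)$ | $-(A+B)$ |

Fig. 1. Rf amplitudes, in units of $V$, on the four upper tiles around a site. The pattern has period $2\ell$. The lower plane carries the opposite signs.

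The field can be written explicitly. The function

$$\psi_0(y,z)=\frac2\pi\operatorname{Im}\ln\cosh\frac{\pi(y+iz)}{2h}=\frac2\pi\arctan\Big(\tanh\frac{\pi y}{2h}\tan\frac{\pi z}{2h}\Big)$$

is harmonic and tends to $\pm\operatorname{sgn}y$ at $z=\pm h$. The bounded harmonic function with boundary values $\pm s(y)$ is therefore

$$\psi(y,z)=-\frac zh+\sum_{j\in\mathbb Z}\big[\psi_0(y-2j\ell,z)-\psi_0(y-(2j+1)\ell,z)\big].$$

By uniqueness, $\psi$ is odd in $z$, is odd about every plane $y=j\ell$, and changes sign under $y\to y+\ell$. The rf potential is

$$\Phi=V\,[A\,\psi(y,z)-B\,\psi(x,z)]\cos\Omega t. \tag{1}$$

In the midplane the field points along $z$, with amplitude $V|AF(y)-BF(x)|$. Here $F(y)=\partial_z\psi(y,0)$ is odd, and

$$F'(y)=\frac{\pi}{2h^2}\sum_j(-1)^j\operatorname{sech}^2\frac{\pi(y-j\ell)}{2h}.$$

We write $F(y)=\kappa(y-by^3+\dots)$. Up to exponentially small corrections, $\kappa=\pi/2h^2$ and $b=\pi^2/12h^2$.

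Now set $(A,B)=(\cos\theta,\sin\theta)$. At $\theta=0$, Eq. (1) is independent of $x$, and every row is a perfect linear trap. At $\theta=\pi/2$ the same holds for every column. At any angle, the expansion about the origin is

$$\Phi=V\kappa\,z\,(y\cos\theta-x\sin\theta)\cos\Omega t+O(r^4). \tag{2}$$

*This is the same linear quadrupole, rigidly rotated through $\theta$.* At site $(i,j)$ the angle is $(-1)^{i+j}\theta$. An ion turns a corner by moving along a row to a site, waiting while $\theta$ advances by $\pi/2$, and leaving along the column. The rf field at the ion is zero throughout. For mass $m$ and charge $Q$, the transverse ponderomotive frequency is always $\omega_{\rm rf}=QV\kappa/(\sqrt2\,m\Omega)$. If the static well is rotated with the node, even the exact Mathieu exponents are independent of $\theta$. Every intermediate setting is then stable whenever the straight trap is.

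The same result holds in a surface-electrode trap. Keep one plane, now at $z=0$. In each interval $j\ell<y<(j+1)\ell$, reverse the sign of $s$ at distances greater than $c$ from both ends, where $0<c<\ell/3$. Equation (1) holds with a new $\psi$, still odd about each $y=j\ell$, and still needs only two balanced signals. The boundary function jumps by $2(-1)^j$ at $j\ell$ and by $-2(-1)^j$ at $j\ell\pm c$. Summing the Poisson kernels of these jumps gives

$$\partial_y\psi(0,z)=\frac2\ell\left[\frac1\sigma-\frac{2\sigma\cos(\pi c/\ell)}{\sigma^2+\sin^2(\pi c/\ell)}\right],\qquad \sigma=\sinh\frac{\pi z}{\ell}.$$

This has a simple zero at the height $z_0$ where $\sigma^2=\sin^2(\pi c/\ell)/[2\cos(\pi c/\ell)-1]$. Oddness makes $\partial_z\psi$, $\partial_y^2\psi$ and $\partial_z^2\psi$ vanish there. Rows and columns therefore meet at exactly the same height, and Eq. (2) holds with $z-z_0$ in place of $z$ and a cubic remainder. For $c\ll\ell$ we find $z_0\simeq c$ and $|\kappa|\simeq2/\pi c^2$.

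One adjustable rf parameter is the least possible. With a fixed drive, the Hessian of the rf potential at a field-free corner has two independent null vectors. Being symmetric and traceless, it vanishes [6].

The quadrupoles in Eq. (2) are also the only ones that work with two in-phase channels. The most general linear quadrupoles with nodes along $x$ and $y$ are

$$\tfrac12\beta_1(y^2-z^2)+\gamma_1yz\qquad\text{and}\qquad\tfrac12\beta_2(x^2-z^2)+\gamma_2xz .$$

Their combination with weights $A,B$ has Hessian determinant

$$-A^2B\,\beta_2(\beta_1^2+\gamma_1^2)-AB^2\,\beta_1(\beta_2^2+\gamma_2^2).$$

A nodal line through the site can survive the changeover only if this vanishes for a continuum of ratios $A:B$. That forces $\beta_1=\beta_2=0$. The model of Ref. [9] has $\gamma_1=\gamma_2=0$ instead.

We turn to the shuttling protocols, using the two-plane trap. As usual, we take the control electrodes to supply a potential energy that is quadratic over the extent of the crystal,

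$$W=-\mathbf G\cdot(\mathbf r-\mathbf R)+\tfrac12(\mathbf r-\mathbf R)^{T}K(\mathbf r-\mathbf R),\qquad\operatorname{tr}K=0,$$

where $\mathbf R(t)$ is the desired position. We neglect the interaction between different wells.

For one ion, the known compensating force $\mathbf G=m\ddot{\mathbf R}$ [12] cancels the inertial force on a straight section. The rf field is translation invariant there, so the ion evolves in the moving frame exactly as in a trap at rest. During the turn, the ponderomotive Hessian $P(\theta)$ has the constant trace $2m\omega_{\rm rf}^2$. For any fixed positive definite matrix $C$ with that trace, $K=C-P(\theta)$ is traceless and hence allowed. The total well is then independent of $\theta$. In the harmonic secular approximation, the corner leaves every motional population unchanged.

Two ions require more care, because neither sits at the center of rotation. Let both have charge $Q$, with masses $m_1\ge m_2$, and put $\bar m=(m_1+m_2)/2$ and $\mu=(m_1-m_2)/2$. In a well of axial curvature $k$ their spacing $2\rho$ obeys $k=Q^2/(16\pi\epsilon_0\rho^3)$, whatever the masses. We seek the motion

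$$\mathbf r_{1,2}=\mathbf R\pm\rho\,\mathbf u,\qquad\mathbf u=(\cos\alpha,\sin\alpha,0), \tag{3}$$

and write $\mathbf v=(-\sin\alpha,\cos\alpha,0)$. The motion consists of translations along $\mathbf u$ on a row or column, and rotations at a site. The schedules $\mathbf R(t)$ and $\alpha(t)$ are arbitrary smooth functions within each step, with first and second derivatives that vanish at its ends.

For a rotation at the origin, a small adjustment of the amplitudes removes the effect of the quartic and all higher terms in Eq. (2) on the field at the ions. Assume $\rho$ is small enough that $F'>0$ on $[-\rho,\rho]$. With $x_1=\rho\cos\alpha$ and $y_1=\rho\sin\alpha$, choose

$$(A,B)=\frac{\kappa\,\big(F(x_1),\,F(y_1)\big)}{\sqrt{F(x_1)^2F'(y_1)^2+F(y_1)^2F'(x_1)^2}}. \tag{4}$$

This equals $(\cos\alpha,\sin\alpha)$ whenever $\alpha$ is a multiple of $\pi/2$, so it joins onto the straight sections. For all steps, choose the control fields

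$$\mathbf G=\bar m\ddot{\mathbf R}+\mu\rho\,\ddot{\mathbf u},\qquad 
K=\begin{pmatrix}k+w_u&w_v&0\\ w_v&-k/2-w_u&0\\0&0&-k/2\end{pmatrix}, \tag{5}$$

where $K$ is written in the basis $(\mathbf u,\mathbf v,\hat{\mathbf z})$ and

$$w_u\mathbf u+w_v\mathbf v=\mathbf w=-\bar m\,\ddot{\mathbf u}-\mu\ddot{\mathbf R}/\rho .$$

*With the controls (4) and (5), both ions remain at zero rf field, and Eq. (3) is an exact solution of Newton's equations, including the oscillating field and the full Coulomb force.*

To prove this, note that Eq. (4) gives $AF(y_1)-BF(x_1)=0$, so ion 1 is on the node. Since $F$ is odd, so is ion 2. On straight sections both lie on the nodal axis. The Coulomb forces are $\pm k\rho\mathbf u$, and the control forces are $\mathbf G\mp\rho(k\mathbf u+\mathbf w)$. The total forces are

$$\mathbf G\mp\rho\mathbf w=(\bar m\pm\mu)(\ddot{\mathbf R}\pm\rho\ddot{\mathbf u})=m_{1,2}\,\ddot{\mathbf r}_{1,2},$$

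as required. A pair that starts at rest in equilibrium thus ends at rest in equilibrium. No adiabatic or ponderomotive approximation has been used. Earlier inverse-engineered protocols treat mixed-species transport in a straight trap [13], or a pair in a rotating linear trap that is taken as given [14].

The confinement of the pair is preserved too. In the midplane, the only nonzero second derivatives of $\Phi$ are $\partial_x\partial_z\Phi$ and $\partial_y\partial_z\Phi$. In units of $V\cos\Omega t$ they form the vector $(-BF'(x_1),AF'(y_1))$. This is the same at both ions, and by Eq. (4) it equals $\kappa\mathbf e$ for a unit vector $\mathbf e$. Each ion therefore sees exactly the quadrupole strength of the straight trap, with ponderomotive Hessian

$$m_j\omega_j^2(\mathbf e\mathbf e^T+\hat{\mathbf z}\hat{\mathbf z}^T),$$

where $\omega_j$ is $\omega_{\rm rf}$ for mass $m_j$. The angle $\delta$ from $\mathbf v$ to $\mathbf e$ obeys

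$$\tan(\alpha+\delta)=\frac{F(y_1)F'(x_1)}{F(x_1)F'(y_1)},\qquad\text{so}\qquad\delta=-\tfrac12b\rho^2\sin4\alpha+O(\rho^4/h^4).$$

At fixed $\alpha$, the mass-weighted Hessian of the crystal differs from its straight-trap value by a matrix of norm $\omega_2^2|\sin\delta|$. By Weyl's inequality, no squared mode frequency shifts by more than this. Typically $\delta\sim10^{-4}$.

It remains to bound the quantum fluctuations about Eq. (3). Here we use the harmonic secular approximation, which assumes small Mathieu parameters and controls that vary slowly over an rf period. Linear terms are absent because Eq. (3) is a solution. The two $z$ modes decouple and have a constant Hamiltonian, so they are not excited. At rest, the Hessians along $\mathbf u$ and $\mathbf v$ are

$$\begin{pmatrix}2k&-k\\-k&2k\end{pmatrix},\qquad\begin{pmatrix}m_1\omega_1^2-k&k/2\\k/2&m_2\omega_2^2-k\end{pmatrix}.$$

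We assume $m_1\omega_1^2\ge5k/2$. Since $m_2\omega_2^2\ge m_1\omega_1^2$, both matrices are then at least $k$, and every mode frequency is at least $\omega=\sqrt{k/m_1}$. Let $|\dot w|=(\dot w_u^2+\dot w_v^2)^{1/2}$, and suppose that

$$\zeta=\max_t\left[\frac{|\dot\alpha|}{\omega}+\frac{|\mathbf w|/m_2+\omega_2^2|\delta|}{\omega^2}\right]<1 .$$

*A pair that starts in its ground state ends with a total mean phonon number*

$$\bar n\le\sinh^2L,\qquad L=\frac1{1-\zeta}\int\left[\frac{|\ddot\alpha|}{\omega}+\frac{|\dot w|/m_2+\omega_2^2|\dot\delta|}{\sqrt2\,\omega^2}\right]dt. \tag{6}$$

For the proof, set $\hbar=1$. Let $q,p$ be the four mass-weighted in-plane displacements and their momenta, in the frame rotating with $\mathbf u$. The Hamiltonian is $\frac12(q,p)^TS\,(q,p)$, with

$$S=\begin{pmatrix}D^2+Y&-\dot\alpha J\\-\dot\alpha J^T&1\end{pmatrix}.$$

Here $D\ge\omega$ is the frequency matrix at rest, and $J$ is the orthogonal matrix for which $q^TJp$ is the angular momentum. The matrix $Y$ has one block for each ion,

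$$Y_j=\frac1{m_j}\begin{pmatrix}w_u&w_v\\w_v&-w_u\end{pmatrix}+\omega_j^2(\mathbf e\mathbf e^T-\mathbf v\mathbf v^T).$$

Its operator and Frobenius norms satisfy

$$\|Y\|\le|\mathbf w|/m_2+\omega_2^2|\delta|,\qquad\|\dot Y\|_F\le2\big(|\dot w|/m_2+\omega_2^2|\dot\delta|\big).$$

At both ends of the protocol, $S=S_0=\operatorname{diag}(D^2,1)$. The matrix $X=S_0^{-1/2}SS_0^{-1/2}-1$ has $\|X\|\le\zeta$, so $S$ is positive definite and has an instantaneous ground state. Using $\|D^{-1}J\|_F\le2/\omega$, we also have

$$\sqrt{\operatorname{tr}\big[(S^{-1}\dot S)^2\big]}\le\frac{\|\dot X\|_F}{1-\zeta}\le\frac1{1-\zeta}\left[\frac{\sqrt8\,|\ddot\alpha|}{\omega}+\frac{\|\dot Y\|_F}{\omega^2}\right]. \tag{7}$$

We now use a standard fact [15]. Any two centered pure Gaussian states are related, in a suitable mode basis, by single-mode squeezers with parameters $r_i$. The quantity $d=(\sum r_i^2)^{1/2}$ is a Riemannian distance, the Siegel metric, and evolution under a quadratic Hamiltonian preserves it.

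Approximate $S(t)$ by a step function. While $S$ is constant, its ground state is stationary, so the distance of the actual state from it does not change. At a jump, that distance grows by at most the distance between the two ground states. In the limit, the final distance is at most the length of the path traced by the instantaneous ground state.

To bound this length, let $\nu_i$ and $a_i$ be the instantaneous frequencies and annihilation operators. Up to a constant, a small change of the Hamiltonian has the form

$$\sum_{ij}\eta_{ij}a_i^\dagger a_j+\tfrac12\sum_{ij}\big(g_{ij}a_i^\dagger a_j^\dagger+\text{h.c.}\big).$$

To first order it adds $-\frac12\sum g_{ij}(\nu_i+\nu_j)^{-1}a_i^\dagger a_j^\dagger|0\rangle$ to the ground state. The squared distance moved is therefore

$$\sum_{ij}\frac{|g_{ij}|^2}{(\nu_i+\nu_j)^2}\le\sum_{ij}\frac{|g_{ij}|^2+|\eta_{ij}|^2}{4\nu_i\nu_j}=\frac18\operatorname{tr}\big[(S^{-1}dS)^2\big].$$

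The last equality follows by evaluating the trace, which is independent of coordinates, in the mode basis. By Eq. (7), the final distance is at most $L$. The power series of $\sinh^2r$ in $r^2$ has nonnegative coefficients and no constant term, so $\bar n=\sum\sinh^2r_i\le\sinh^2L$. This proves Eq. (6).

As an example, take a $^{171}$Yb$^+$–$^{138}$Ba$^+$ pair with $h=100$ μm, $\ell=400$ μm, $V=75$ V, $\Omega/2\pi=48$ MHz and $\omega/2\pi=1.2$ MHz. Then $\omega_1/2\pi=2.48$ MHz, $\omega_2/2\pi=3.07$ MHz, $\rho=1.53$ μm and $|\delta|<10^{-4}$. The six static mode frequencies are constant to 0.04% through the junction.

Let each step follow the profile $t/T-\sin(2\pi t/T)/2\pi$ with $T=30$ μs. A corner consists of a translation by $\ell$, a quarter turn and another translation. The contributions to the integral in Eq. (6) are bounded as follows.

| Contribution | Expression | Value |
|---|---|---|
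| Two translations | $2\times8\pi\mu\ell/(\sqrt2\,m_2\rho\,\omega^2T^2)$ | 0.0218 |
| Turn, $\ddot\alpha$ term | $2\pi/\omega T$ | 0.0278 |
| Turn, $\dot w$ term | $6\pi^2\bar m/(\sqrt2\,m_2\omega^2T^2)$ | 0.0010 |
| Turn, $\dot\delta$ term | $\simeq\sqrt2\,b\rho^2\omega_2^2/\omega^2$ | 0.0019 |

With $\zeta<0.015$ this gives $L<0.054$ and $\bar n<0.003$ for the 800 μm route, covered in 90 μs. The bound ignores all cancellation between oscillating terms. It also excludes noise and waveform errors, so it is not directly comparable with a measured heating figure.

Continuing the rotation to $\alpha=\pi$ swaps the ions without separating them or taking either off the node. For a half turn in 30 μs, the same estimates give $\zeta<0.03$, $L<0.065$ and $\bar n<0.005$. Although the rf parameter is global, swaps can be selective, because neighboring sites rotate in opposite senses. Advance the rf by a quarter turn and then return it. A pair that stays on its site recovers its orientation. A pair that moves to an empty neighboring site of its column between the two steps is reversed.

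The nodes do not depend on the gapless approximation. Allow gaps, finite thickness, slots for laser access and rf-grounded control electrodes, inside a grounded enclosure. Require only that the conductors respect the mirror planes $z=0$, $x=i\ell$, $y=j\ell$ and $x=y$. The rf profile is then $A\varphi(x,y,z)-B\varphi(y,x,z)$, where $\varphi$ is odd in $y$ and $z$ and even in $x$. These parities alone give the straight nodal lines and Eq. (2). They also make the midplane field odd about a site, so one ratio $A:B$ still puts both ions on the node.

The quadrupole strength may now vary along a row, but it cannot vanish. The maximum principle gives $\varphi>0$ in the open trapping region with $0<y<\ell$ and $z>0$. On a small sphere centered on the row, orthogonality of spherical harmonics then gives

$$\partial_y\partial_z\varphi=\frac{\oint yz\,\varphi\,dS}{\oint y^2z^2\,dS}>0 .$$

A mismatch between the two rf signals produces a hump only at second order. In the gapless trap, amplitudes $1\mp\varepsilon$ in the row setting correspond to $B=\varepsilon$, with complex $\varepsilon$ describing a phase error. The sites remain exact nodes. The maximum principle gives $|\psi|\le|z|/h$, and hence $|F|\le1/h$. The hump along a row is thus at most $Q^2V^2|\varepsilon|^2/(4m\Omega^2h^2)$. In our example this is below 0.03 meV for a mismatch of 1% in amplitude or 10 mrad in phase. Errors that break the mirror symmetries are not covered by these arguments.

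In conclusion, one global rf parameter removes the conflict between rf humps and confinement at every junction of an array, while preserving a nodal line on which a crystal can turn. In the two-plane trap, a pair of ions of any masses can be taken around a corner or swapped with no excess micromotion, no coherent excitation and explicitly bounded squeezing. The scheme requires two phase-matched balanced rf drives, and every crystal must be on a site while the node rotates. The surface-electrode version is exact for single ions, but leaves a pair in a residual rf field of order $V\kappa\rho^2/z_0$ during the turn. Performance under electric-field noise, fabrication errors and finite control bandwidth remains to be measured.

---

[1] D. Kielpinski, C. Monroe, and D. J. Wineland, Nature **417**, 709 (2002).

[2] W. K. Hensinger et al., Appl. Phys. Lett. **88**, 034101 (2006).

[3] R. B. Blakestad et al., Phys. Rev. A **84**, 032314 (2011).

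[4] W. C. Burton et al., Phys. Rev. Lett. **130**, 173202 (2023); arXiv:2206.11888.

[5] C. Zhang, K. K. Mehta, and J. P. Home, arXiv:2201.12579; K. Taniguchi et al., arXiv:2509.17275.

[6] J. H. Wesenberg, Phys. Rev. A **79**, 013416 (2009); arXiv:0802.3162.

[7] T. Karin et al., Appl. Phys. B **106**, 117 (2012); arXiv:1011.6116.

[8] Y. Liu et al., Chip **3**, 100078 (2024).

[9] G. N. Nop, J. D. H. Smith, D. Stick, and D. Paudyal, arXiv:2310.07195.

[10] F. Splatt et al., arXiv:0906.5335; H. Kaufmann et al., Phys. Rev. A **95**, 052319 (2017); M. W. van Mourik et al., arXiv:2001.02440.

[11] J. H. Wesenberg, arXiv:2605.02332.

[12] S. Masuda and K. Nakamura, Proc. R. Soc. A **466**, 1135 (2010); E. Torrontegui et al., Phys. Rev. A **83**, 013415 (2011).

[13] M. Palmero et al., Phys. Rev. A **90**, 053408 (2014).

[14] A. Tobalina, J. G. Muga, I. Lizuain, and M. Palmero, arXiv:2106.09293.

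[15] C. L. Siegel, Am. J. Math. **65**, 1 (1943); for the reduction to single-mode squeezers, S. L. Braunstein, Phys. Rev. A **71**, 055801 (2005).
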